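\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=25mm]{geometry}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\arcosh}{arcosh}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\F}{\mathcal F}
\newcommand{\GeV}{\text{ GeV}}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\Large\textbf{Sharp Bounds on Inflation from Supersymmetry Breaking}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.5cm}

\begin{abstract}
We ask which inflation scales and gravitino masses can coexist when the inflaton is the sgoldstino and is charged under a gauged R-symmetry, leaving the K\"ahler potential and the gauge coupling arbitrary. With the moment map as a coordinate, the squared gravitino mass obeys a linear equation. From it we derive the optimal lower bound on $m_{3/2}$ for an inflaton that rolls away from the R-symmetric point, across a plateau of given height and length, to a Minkowski vacuum. The D-term can then supply at most $43.9\%$ of the energy at the hilltop. Under the assumption of the Lyth bound over 50 e-folds, a gravitino lighter than $10^{13}$ GeV requires $r\lesssim m_{3/2}/(3.8\times10^{15}\GeV)$, however the K\"ahler potential is tuned. We also find the optimal lower bound on $m_{3/2}/H$ for a given K\"ahler curvature. Finally, we raise the naturalness floor $r\gtrsim10^{-9}$ to $4\times10^{-6}$ when the third derivative of $\ln V$ is at most one in Planck units, and to $3\times10^{-5}$ for a concave hilltop whose fourth derivative is at most one. An example shows that the bounds on the gravitino mass depend on the direction of the roll.
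\end{abstract}

\newpage
\section{Introduction}

Antoniadis, Chatrabhuti, Isono and Knoops proposed an economical framework for inflation in supergravity~\cite{ACIK}. A single chiral multiplet, charged under a gauged R-symmetry, breaks supersymmetry. Its phase is absorbed by the gauge field and its modulus is the inflaton. They predicted a tensor-to-scalar ratio $10^{-9}\lesssim r\lesssim10^{-4}$ and argued that a light gravitino is very unlikely. These conclusions rest on estimates. The upper end of the window assumes a small field value at the end of inflation. The lower end comes from an order-of-magnitude condition on $V'''$ at horizon exit. The gravitino enters through the expectation that $m_{3/2}$ is comparable to the Hubble scale $H_*$.

Later work has studied particular K\"ahler potentials. These include one obtained from a microscopic model~\cite{micro}, cubic polynomials in $X\bar X$~\cite{reheat}, and deformed hyperbolic discs~\cite{Ald,alpha}. The last reach $r\simeq3\times10^{-3}$, so the upper end of the window is not general. In the inflationary examples the gravitino is heavy, and a waterfall field has been introduced to make it lighter~\cite{hybrid}. We know of no bound on $m_{3/2}$ in this framework that holds for every K\"ahler potential and gauge coupling.

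In this work we derive such bounds. In Planck units, the results are the following.
\begin{itemize}
\item Let the inflaton descend from the R-symmetric point to a Minkowski vacuum, with $V\ge3h^2$ over a distance $L$. We find the optimal relation between $L$ and $m_{3/2}/h$. It implies
\[
m_{3/2}\ge h\,\max\Big\{\tanh\big(\sqrt{3/2}\,L\big),\ \tfrac1{\sqrt3}\sinh L\Big\},
\]
and an upper bound on $r$ that is linear in $m_{3/2}$.
\item If the K\"ahler curvature is at least $-k$, we find the optimal lower bound on $m_{3/2}/H$. It equals $\sqrt3$ for $k=1$ and behaves as $\sqrt{6/k}$ at large $k$.
\item If $M_j\ge1$ bounds the $j$-th derivative of $\ln V$ in the slow-roll region, then $r>4\times10^{-6}/M_3^2$. For a concave hilltop at the R-symmetric point, $r>3.2\times10^{-5}/M_4$.
\end{itemize}
The inequalities are exact for the two-derivative action and the homogeneous background. Only their translation into $r$, $n_s$ and the scalar amplitude uses first-order slow-roll formulae.

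The closest general result is that of Ferrara and Roest~\cite{FR}. For pure F-term sgoldstino inflation they obtained a first-order flow for the gravitino mass, used it to reconstruct models, and noted its exponential growth at large field values. At zero gauge coupling a bound of the first type above follows at once from their equation. The difficulty here is the D-term, which grows along the roll and can slow down that flow. The description of a gauged isometry through its moment map is known in supergravity~\cite{FKLP,FS} and in K\"ahler geometry~\cite{HS}. Relations of the form $H\lesssim m_{3/2}$ have been found in specific settings, for different reasons~\cite{KL,SY}. The arguments that involve $r$ build on those of Refs.~\cite{Lyth,BL}.

The paper is organised as follows. Section~\ref{sec:model} defines the model and the two directions of roll. Section~\ref{sec:plateau} contains the bound in terms of the plateau (section 3.1), the models that saturate it (section 3.2), and the upper bound on $r$ (section 3.3). Section~\ref{sec:curv} treats the K\"ahler curvature. Section~\ref{sec:floor} derives the lower bounds on $r$ and does not use supergravity. Section~\ref{sec:example} gives an example of an inward roll, and Section~\ref{sec:concl} concludes. Appendix~\ref{app} proves the comparison inequality used in Section~\ref{sec:plateau}.

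\section{Outward versus inward roll}\label{sec:model}

We set the reduced Planck mass, $2.435\times10^{18}$ GeV, to one. The theory of Ref.~\cite{ACIK} has a chiral multiplet $X$ of charge $q$, a smooth K\"ahler potential $\mathcal K(X\bar X)$ and a superpotential $W=fX^b$. As in the analysis of that reference, the gauge kinetic function is equal to one. We neglect the present vacuum energy.

Write $X=e^{t/2+i\theta}$ and $G(t)=\mathcal K+\ln|W|^2$, and define
\begin{equation}
P=\frac{dG}{dt},\qquad \Theta=2\frac{d^2G}{dt^2}>0,\qquad y=m^2=e^G .
\end{equation}
Here $P$ is the moment map, and $m$ is the field-dependent gravitino mass. The symbol $m_{3/2}$ always denotes its value in the vacuum. Since $G_X=P/X$ and $G_{X\bar X}=\Theta/(2X\bar X)$, the scalar potential is
\begin{equation}\label{V}
V=\F-3y+V_D,\qquad \F=\frac{2P^2y}{\Theta},\qquad V_D=\frac{q^2}{2}P^2 ,
\end{equation}
where $\F$ is the square of the F-term. The metric on field space, the canonical inflaton $\chi$ and the Gaussian curvature are
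\begin{equation}\label{metric}
ds^2=d\chi^2+\Theta\,d\theta^2,\qquad d\chi=\frac{dP}{\sqrt\Theta},\qquad \mathcal R=-\frac12\frac{d^2\Theta}{dP^2}.
\end{equation}
For instance, $\mathcal K=-\alpha\ln(1-X\bar X)$ has $\mathcal R=-2/\alpha$.

At $P=0$ the potential equals $-3y<0$. Hence $P$ has a fixed sign while $V\ge0$, and we make it positive by replacing $X$ with $1/X$ if necessary. From $dy/dt=Py$ and $dP/dt=\Theta/2$ we obtain
\begin{equation}\label{linear}
P\frac{dy}{dP}=\F=V+3y-\frac{q^2}{2}P^2,\qquad \frac{dm}{d\chi}=\sqrt{\F/2}.
\end{equation}
The first equation is linear in $y$. The variables $t$, $P$, $\chi$ and $m$ all increase together.

We call the roll \emph{outward} if these variables increase along it, and \emph{inward} otherwise. An \emph{outward descent} is an interval of $\chi$ on which $V$ is non-increasing and whose upper end $\chi_0$ is a vacuum with $V=0$. Because $\F>0$,
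\begin{equation}\label{vac}
V_D(\chi_0)<3m_{3/2}^2 .
\end{equation}

In case 1 of Ref.~\cite{ACIK}, $b=1$ and inflation starts near the regular R-symmetric point $X=0$, where we put $\chi=0$. The roll is then necessarily outward. At the origin $P=1$, $y=0$, $\Theta=0$ and $d\Theta/dP=2$, so eq.~\eqref{linear} integrates to
\begin{equation}\label{sum}
y(P)=P^3\int_1^P\frac{V(P')-\frac12q^2P'^{\,2}}{P'^{\,4}}\,dP' .
\end{equation}
We write $V(0)=3H_0^2$ for the height of the potential at the origin. In case 2 inflation starts away from the symmetric point, and both directions are possible. The case 2 example of Ref.~\cite{ACIK} is outward, since its $G$ increases as the dilaton decreases towards the minimum.

To produce examples we will read eq.~\eqref{sum} backwards, in the spirit of Refs.~\cite{FR,FKLP}. Choose $q$ and a smooth $V(P)$ for which the resulting $\F$ is positive. Set $\Theta=2P^2y/\F$, $t=\int2\,dP/\Theta$ and $\mathcal K=\ln y-t-\ln f^2$. As $\Theta=2(P-1)+\mathcal O((P-1)^2)$, both $e^t$ and $y$ are $P-1$ times a smooth positive function. Thus $\mathcal K$ is smooth in $X\bar X$ and has a positive metric, also at the origin.

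\section{Gravitino mass and the length of the plateau}\label{sec:plateau}

\subsection{The optimal bound}

Consider an outward descent, in case 1 or case 2, and suppose that $V\ge3h^2>0$ on a part of it of length $L$. Put $\mu=m_{3/2}/h$ and define
\begin{equation}\label{Y}
Y(z)=\mu^2(3z^2-2z^3)+z^3-1 .
\end{equation}
This function increases strictly on $[0,1]$, from $-1$ to $\mu^2$. Let $z_1$ be its zero, so that
\begin{equation}\label{z1}
\mu^2z_1^2=\frac{1-z_1^3}{3-2z_1}.
\end{equation}
We show that, for every K\"ahler potential and every $q$,
\begin{equation}\label{main}
L\le\mathcal L(\mu)\equiv\int_{z_1}^1\sqrt{\frac{Y'(z)}{2z\,Y(z)}}\;dz .
\end{equation}

The idea is to compare the model with one whose potential is exactly flat. By eq.~\eqref{linear}, $dV_D/dy=2V_D/\F$. Let $\bar D(y)\ge0$ be a solution, on $0\le y\le m_{3/2}^2$, of the corresponding equation at constant potential,
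\begin{equation}\label{ref}
\frac{d\bar D}{dy}=\frac{2\bar D}{\bar\F},\qquad \bar\F\equiv3h^2+3y-\bar D>0,\qquad \bar D(m_{3/2}^2)\ge V_D(\chi_0).
\end{equation}
Appendix~\ref{app} shows that
\begin{equation}\label{comp}
\F(y)\ge\bar\F(y)\quad\text{at every point of the descent where }V\ge3h^2 .
\end{equation}
One solution of eq.~\eqref{ref} is given parametrically, for $z_1\le z\le1$, by
\begin{equation}\label{refsol}
y=h^2Y(z),\qquad \bar D=3m_{3/2}^2z^2,\qquad \bar\F=h^2zY'(z).
\end{equation}
The differential equation follows from the identity $zY'=3+3Y-3\mu^2z^2$, and the final condition is eq.~\eqref{vac}. Using eqs.~\eqref{linear} and \eqref{comp},
\begin{equation}\label{Lint}
L\le\int_0^{m_{3/2}}\frac{dm}{\sqrt{\bar\F/2}}=\mathcal L(\mu),
\end{equation}
which proves eq.~\eqref{main}.

We now extract the elementary form
\begin{equation}\label{elem}
m_{3/2}\ge h\,\max\Big\{\tanh\big(\sqrt{3/2}\,L\big),\ \tfrac1{\sqrt3}\sinh L\Big\}.
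\end{equation}
The first entry is trivial for $\mu\ge1$. For $\mu<1$, inserting $\bar\F\ge3(h^2+m^2-m_{3/2}^2)$ in eq.~\eqref{Lint} gives $\mathcal L\le\sqrt{2/3}\,\artanh\mu$. For the second entry, note that
\begin{equation}\label{diff}
zY'-2(Y+1)=(1-2\mu^2)z^3 .
\end{equation}
If $\mu^2\le1/2$, this gives $\bar\F\ge2(m^2+h^2)$, and so $\mathcal L\le\arsinh\mu$. If $\mu^2>1/2$, we use $z^3-z_1^3\le\frac32z(z^2-z_1^2)$ for $z\ge z_1$ to find
\begin{equation}
Y=3\mu^2(z^2-z_1^2)-(2\mu^2-1)(z^3-z_1^3)\ge(z^2-z_1^2)\frac{Y'}{2z}.
\end{equation}
Hence $\mathcal L\le\arcosh(1/z_1)$, and $\sinh^2\mathcal L\le(1-z_1^2)/z_1^2\le3\mu^2$ by eq.~\eqref{z1}. This proves eq.~\eqref{elem}. For $\mu^2>1/2$, eq.~\eqref{diff} also gives $\mathcal L\ge\arsinh\mu$, so the growth $e^L$ is the correct one. The D-term can therefore lower the exponent $\sqrt{3/2}$ of pure F-term models~\cite{FR} to $1$, but no further.

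When the matter scalars are R-neutral and canonical, their soft mass squared is $m_{3/2}^2-V_D(\chi_0)$~\cite{reheat}. If it is non-negative, $\bar D=y+h^2$ is another solution of eq.~\eqref{ref}. It has $\bar\F=2(m^2+h^2)$ and gives the stronger bound $m_{3/2}\ge h\sinh L$.

\subsubsection*{A comment on D-term domination}

At any point of the descent with $V>0$ we may choose $3h^2$ to be the local value of $V$. The derivative of $zY'$ is $3z[4\mu^2-3(2\mu^2-1)z]$, which can change sign only from positive to negative. The minimum of $zY'$ on $[z_1,1]$ is therefore at an endpoint, where its values are $3(1-\mu^2z_1^2)$ and $3$. Eqs.~\eqref{z1} and \eqref{comp} then give, along the whole descent,
\begin{equation}\label{dc}
\F\ge(1-d_c)\,V,\qquad d_c\equiv\max_{0\le z\le1}\frac{1-z^3}{3-2z}\simeq0.4388 .
\end{equation}
The maximum is at the root $z\simeq0.5409$ of $4z^3-9z^2+2=0$.

For a descent that starts at the origin in case 1, this means $V_D(0)\le d_cV(0)$. Equivalently $q<1.63\,H_0$, or $q/f<1.26$ when $X$ is canonical at the origin. No K\"ahler potential allows such a hilltop to be dominated by the D-term. The D-term inflation of Ref.~\cite{newFI} escapes this conclusion because it adds a second type of Fayet--Iliopoulos term to the action.

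\subsection{Models that saturate the bound}

Fix $\mu>0$, use $h$ as the unit of mass, and let $P_0=1/z_1$ and $z=z_1P$. For small $\delta>0$ take $q^2/2=3(\mu^2z_1^2-\delta)$. Let $V=3$ for $1\le P\le P_0-\delta^2$, and let $V$ then decrease smoothly to a quadratic zero at $P_0$. Eqs.~\eqref{sum} and \eqref{linear} give
\begin{align}
y&=Y(z)+3\delta(P^3-P^2)+\mathcal O(\delta^2),\notag\\
\F&=V+\big[3Y(z)-3\mu^2z^2\big]+3\delta(3P^3-2P^2)+\mathcal O(\delta^2).
\end{align}
The $\mathcal O(\delta^2)$ terms are absent on the plateau, where the first two terms of $\F$ add up to $zY'>0$. In the final layer the bracket is $\mathcal O(\delta^2)$, since it vanishes at $z=1$. So $\F>0$ for small $\delta$, and Section~\ref{sec:model} provides a regular case 1 model with a stable Minkowski vacuum.

As $\delta\to0$ we have $m_{3/2}\to\mu$, and the length $\int\sqrt{\F/2y}\,dP/P$ of the plateau tends to $\mathcal L(\mu)$. A sufficiently small tilt makes the origin a slow-roll maximum without affecting these limits. Thus eq.~\eqref{main} is optimal for every $\mu$. Since $V_D(0)/V(0)\to\mu^2z_1^2$, the constant $d_c$ is optimal as well.

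\subsection{The upper bound on the tensor-to-scalar ratio}

Let $n$ count e-folds from horizon exit, which is marked by an asterisk, and let $\epsilon=-d\ln H/dn$. Suppose that the inflaton moves down an outward descent with $\epsilon_*\le\epsilon\le1$ for $N$ e-folds, as in the Lyth bound~\cite{Lyth,BL}. We take $\epsilon_*\le3\times10^{-3}$, which covers the observed range $r<0.036$~\cite{BK}. We show that
\begin{equation}\label{lyth}
m_{3/2}\ge0.71\,\lambda H_*,\qquad \lambda\equiv\min\big\{N\sqrt{3\epsilon_*},\ 1.3\big\}.
\end{equation}

The exact background equations give $d\chi/dn=\sqrt{2\epsilon}$ and $V=(3-\epsilon)H^2$. By eqs.~\eqref{linear} and \eqref{dc},
\begin{equation}\label{dmdn}
\frac{dm}{dn}\ge\sqrt{1-d_c}\;H\,g(\epsilon),\qquad g(\epsilon)=\sqrt{\epsilon(3-\epsilon)} .
\end{equation}
We must allow for the possibility that $H$ drops substantially. The function $g$ is concave, and its chord on $[\epsilon_*,1]$ has slope at least $\sqrt2-\sqrt{3\epsilon_*}>1.3$. Hence $g(\epsilon)\ge g(\epsilon_*)+\lambda(\epsilon-\epsilon_*)$. The quantity $\tilde H=He^{\epsilon_*n}$ satisfies $d\tilde H/dn=-(\epsilon-\epsilon_*)\tilde H\le0$. With $N'=\lambda/\sqrt{3\epsilon_*}\le N$ we obtain
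\begin{align}
\int_0^{N'}Hg\,dn&\ge e^{-\epsilon_*N'}\Big[g(\epsilon_*)N'\tilde H(N')+\lambda\big(H_*-\tilde H(N')\big)\Big]\notag\\
&\ge e^{-\epsilon_*N'}\sqrt{1-\epsilon_*/3}\;\lambda H_* .
\end{align}
Since $\epsilon_*N'=\lambda\sqrt{\epsilon_*/3}<0.042$ and $\sqrt{1-d_c}>0.749$, eq.~\eqref{lyth} follows.

For $\lambda\ll1$ and $N\ge1$, the constant $0.71$ can be replaced by $1-\mathcal O(\lambda^2)$. To see this we may assume $m_{3/2}\le\lambda H_*$. Using $g\ge\sqrt2\,\epsilon$ in eq.~\eqref{dmdn} gives $H_*-H\le m_{3/2}$, so $V\ge2H_*^2(1-\lambda)^2$ during the $N$ e-folds. As $V_D<3m_{3/2}^2$, we have $\F\ge V-V_D\ge(1-\mathcal O(\lambda^2))V$, and we repeat the argument with this in place of eq.~\eqref{dc}.

The limiting constant $1$ is optimal under our hypotheses. Take a potential with $\epsilon=\epsilon_*$ over the distance $N\sqrt{2\epsilon_*}$, joined within much shorter distances to a maximum at the origin and to a Minkowski minimum. For $q=0$ it is realised by integrating $m'=\sqrt{(V+3m^2)/2}$ from $m(0)=0$, as in Ref.~\cite{FR}, together with $P'/P=m/m'$ from $P(0)=1$. Then $m_{3/2}\le H_0\sinh(\sqrt{3/2}\,\chi_0)\simeq\lambda H_*$.

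At first order in slow roll $r=16\epsilon_*$, and the amplitude $A_s=2.1\times10^{-9}$~\cite{Planck} gives
\begin{equation}\label{Hr}
H_*=\pi\sqrt{A_sr/2}\simeq2.48\times10^{14}\sqrt r\GeV .
\end{equation}
For $N\le60$, the branch $\lambda=1.3$ of eq.~\eqref{lyth} requires $m_{3/2}>10^{13}$ GeV. For a lighter gravitino we therefore find
\begin{equation}\label{rmax}
r\lesssim\frac{50}{N}\;\frac{m_{3/2}}{3.8\times10^{15}\GeV}.
\end{equation}
A detection of $r=10^{-3}$ would require $m_{3/2}\gtrsim3.8\times10^{12}$ GeV for $N=50$. A 10 TeV gravitino would require $r\lesssim3.3\times10^{-12}$ for $N=40$. Fine-tuning the K\"ahler potential cannot evade either statement.

\section{Gravitino mass and the K\"ahler curvature}\label{sec:curv}

Eq.~\eqref{main} permits $m_{3/2}\ll H_0$ when the plateau is short. We now show that this needs a large negative curvature. Consider case 1, and suppose that $\mathcal R\ge-k$, with $k>0$, between the origin and a vacuum with $V=0$. The potential need not be monotonic. Then $k\ge1/2$, and for $k\ge1$
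\begin{equation}\label{curv}
m_{3/2}^2\ge3H_0^2\,x_k\Big(1+\frac{kx_k}{2}\Big)^{2/k-1},\qquad x_k\equiv\frac{2}{1+\sqrt{6k-3}} .
\end{equation}

Put $x=P-1$ and $w=1+kx/2$. Eq.~\eqref{metric} and the conditions at the origin give
\begin{equation}
\Theta\le\Theta_k\equiv2x+kx^2=2xw .
\end{equation}
We have $d\ln y/dP=2P/\Theta\ge2P/\Theta_k$, and $y/x\to\F(0)$ as $x\to0$. Integrating,
\begin{equation}\label{yk}
y\ge\F(0)\,y_k(x),\qquad y_k(x)\equiv x\,w^{2/k-1}.
\end{equation}
In the vacuum, eq.~\eqref{V} reads
\begin{equation}\label{VD0}
0\le V_D(0)=m_{3/2}^2\Big(\frac3{P^2}-\frac2\Theta\Big)\le m_{3/2}^2\Big(\frac3{P^2}-\frac2{\Theta_k}\Big).
\end{equation}
Thus $\Theta_k\ge\Theta\ge\frac23P^2$ there. This is the familiar requirement of a Planckian R-breaking scale (compare Ref.~\cite{DFK}). It gives $(3k-2)x^2+2x-2\ge0$, which forces $k\ge1/2$ and $x\ge x_k$.

Since $V(0)=\F(0)+V_D(0)$, eqs.~\eqref{yk} and \eqref{VD0} yield
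\begin{equation}
\frac{V(0)}{m_{3/2}^2}\le\frac3{P^2}+\frac1{y_k}-\frac2{\Theta_k}
=\frac3{P^2}+(k-1)\int_0^1\frac{\big(1+\tau(w-1)\big)^{1-2/k}}{w}\,d\tau .
\end{equation}
The integrand decreases with $w$, because the exponent is less than one and $\tau/(1+\tau(w-1))\le1/w$. For $k\ge1$ the right-hand side is therefore largest at $x=x_k$. There $3/P^2=2/\Theta_k$, which leaves $1/y_k(x_k)$ and proves eq.~\eqref{curv}.

The bound is optimal. Take $q=0$, $P_0=1+x_k+\delta$, and let $\Theta$ be the smaller of $\Theta_k$ and $\frac23P^2-\delta(P-P_0)^2$. The corner is concave and can be rounded while keeping $\Theta''\le2k$. This model has a stable Minkowski vacuum at $P_0$ and approaches equality as $\delta\to0$. For $q=0$ the slow-roll parameter $\eta$ at the origin equals $\mathcal R$. Lowering $\Theta''$ in a small neighbourhood of the origin therefore flattens the hilltop at an arbitrarily small cost.

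For $k=1$, eq.~\eqref{curv} becomes $m_{3/2}\ge\sqrt3\,H_0$. For any $k\ge1$, dropping the factor $w^{2/k}\ge1$ and using $\sqrt{6k-3}\le\sqrt3\,k$ gives
\begin{equation}\label{curv2}
m_{3/2}\ge\frac{\sqrt6\,H_0}{\sqrt{k+1+\sqrt{6k-3}}}\ge\frac{1.26\,H_0}{\sqrt k}.
\end{equation}
This is the precise sense in which the gravitino must be at least as heavy as the Hubble scale.\footnote{Section 3.3 of Ref.~\cite{ACIK} quotes a gravitino mass of $5.96\times10^7$ TeV, about $0.09\,H_*$. That number coincides with the field-dependent mass $f\rho_*e^{\mathcal K/2}$ at horizon exit, where $\rho_*=0.04493$. The vacuum value, to which our bounds refer, is larger.}

\section{A sharper constraint on low-scale inflation}\label{sec:floor}

Without a restriction on the shape of the potential there is no lower bound on $r$~\cite{SK}. Ref.~\cite{ACIK} uses the third derivative at horizon exit as such a restriction. A derivative at one point does not control the remaining e-folds, so we bound derivatives over the slow-roll region instead.

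Let a canonical inflaton roll towards larger $\chi$, with $s=-V'/V\ge0$ and $p=d\chi/dn$. Put $u=\max(s_*,p_*)$. At first order in slow roll,
\begin{equation}
r=8u^2,\qquad 1-n_s=2s_*'+s_*^2 .
\end{equation}
We take $n_s\ge0.96$, so that $s_*'\le a\equiv0.02$, and we assume that $\epsilon$ reaches $1$ at most 60 e-folds after horizon exit. Let $\chi_e$ be the first point beyond $\chi_*$ at which $s$ or $s'$ reaches $1$. We show the following.
\begin{itemize}
\item If $|s''|\le M_3$ on $[\chi_*,\chi_e]$, with $M_3\ge1$, then
\begin{equation}\label{M3}
r>4\times10^{-6}/M_3^2 .
\end{equation}
\item Suppose that $V$ is even in $\chi$, as it is in case 1, and that $\ln V$ is concave on $[0,\chi_*]$. If $|s'''|\le M_4$ on $[0,\chi_e]$, with $M_4\ge1$, then
\begin{equation}\label{M4}
r>3.2\times10^{-5}/M_4 .
\end{equation}
\end{itemize}

We may assume $u<1/2$. The exact equation of motion is
\begin{equation}
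\frac{dp}{dn}=\Big(3-\frac{p^2}2\Big)(s-p).
\end{equation}
Let $\bar s\ge s$ be a non-decreasing function with $\bar s(\chi_*)=u$. Then $p$ cannot rise above $\bar s$, because $p$ decreases whenever it exceeds $s$. On an interval starting at $\chi_*$ where $\bar s<1$, we have $\epsilon=p^2/2<1$, so inflation continues and
\begin{equation}\label{N}
60\ge\int\frac{d\chi}{\bar s}.
\end{equation}
We write $\xi=\chi-\chi_*$ and choose $\bar s$ for each case.

\subsubsection*{The third derivative}

By Taylor's theorem, $\bar s=u+a\xi+M_3\xi^2/2$ satisfies $\bar s\ge s$ and $\bar s'\ge s'$ up to $\chi_e$. While $v\equiv\bar s'<1$ we have $\bar s<u+1/(2M_3)<1$, so $\chi_e$ has not been reached. Eq.~\eqref{N} becomes
\begin{equation}\label{I3}
60\ge\int_a^1\frac{2\,dv}{v^2+2M_3u-a^2}.
\end{equation}
If $2M_3u-a^2\le(1.6\,a)^2$, the integral is at least $62.5\arctan1.6-2>61$, a contradiction. Hence $u>1.78\,a^2/M_3$, which gives eq.~\eqref{M3}.

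\subsubsection*{The fourth derivative}

Evenness of $V$ gives $s''(0)=0$. If $s_*''>0$, the point $\chi_*-s_*''/M_4$ therefore lies in $[0,\chi_*]$. Concavity and Taylor's theorem give
\begin{equation}
0\le s'\big(\chi_*-s_*''/M_4\big)\le a-\frac{(s_*'')^2}{2M_4}.
\end{equation}
So $s_*''\le\sqrt{2aM_4}$ in all cases. With $\xi_0=\sqrt{2a/M_4}$ and $v=1+\xi/\xi_0$ we can take
\begin{equation}
\bar s=\frac{M_4\xi_0^3}{6}\,(v^3+c-1),\qquad c\equiv\frac{6u}{M_4\xi_0^3}.
\end{equation}
For $v<1/\sqrt a$ we have $\bar s'=av^2<1$ and $\bar s<u+\sqrt2/3<1$, so again $\chi_e$ has not been reached. Eq.~\eqref{N} becomes
\begin{equation}\label{I4}
60\ge\frac3a\int_1^{1/\sqrt a}\frac{dv}{v^3+c-1}.
\end{equation}
Suppose $c\le3/2$. The integral of $1/(v^3+\frac12)$ from $1$ to infinity is the alternating series $\sum_{j\ge0}(-\frac12)^j/(3j+2)$, and the part beyond $1/\sqrt a$ is less than $a/2$. The right-hand side of eq.~\eqref{I4} then exceeds
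\[
150\Big(\frac12-\frac1{10}+\frac1{32}-\frac1{88}-\frac1{100}\Big)>61,
\]
a contradiction. Hence $c>3/2$, and $r=\frac{16}9c^2a^3/M_4>4a^3/M_4$, which is eq.~\eqref{M4}.

\bigskip
At leading order in slow roll, eqs.~\eqref{I3} and \eqref{I4} are saturated by $s=\bar s$ followed by an abrupt end of inflation. The first extremal potential is the known inflection-point model~\cite{BDKM}. The second is a quartic with a linear term. For $c>1$ its slope at $v=0$ is positive, and is reached from an even maximum through a non-negative bump in $s'$. The powers of $M_3$ and $M_4$ therefore cannot be improved.

By eq.~\eqref{Hr}, the two bounds read
\begin{equation}\label{Hmin}
H_*\gtrsim5\times10^{11}\,M_3^{-1}\GeV,\qquad H_*\gtrsim1.4\times10^{12}\,M_4^{-1/2}\GeV .
\end{equation}
The estimate of Ref.~\cite{ACIK} has the form of the first, with $10^{10}$ GeV in place of $5\times10^{11}$ GeV.

For a concave case 1 hilltop we can combine the second bound with eq.~\eqref{curv2}, using $H_*\le H_0$ in slow roll. Suppose that a single scale $\Lambda\le1$ controls the model, in the sense that $\mathcal R\ge-\Lambda^{-2}$ and $|s'''|\le\Lambda^{-4}$. Then
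\begin{equation}\label{Lambda}
m_{3/2}\gtrsim1.7\times10^{12}\,\Lambda^3\GeV .
\end{equation}
A gravitino below 10 TeV needs structure at a scale below $2\times10^{-3}$ times the Planck mass.

\section{Example of an inward roll}\label{sec:example}

The bounds of Sections~\ref{sec:plateau} and~\ref{sec:curv} fail for a plateau that lies beyond the vacuum. The idea of inflating at large $m$ and then rolling to small $m$ is that of Ref.~\cite{CKLQ}. To realise it here, take $q=0$ at first and
\begin{equation}
V=3H^2\,\frac{(P^2-9)^2}{(P+\ell)^4},\qquad P\ge1,\quad \ell\gg1 .
\end{equation}
Then $\F=V+3y>0$, so eq.~\eqref{sum} defines a regular model with a Minkowski vacuum at $P=3$. Evaluating the integral at large $\ell$ gives
\begin{equation}
m_{3/2}\simeq36\,H/\ell^2 .
\end{equation}
The potential increases monotonically for $P>3$. For $P\gg\ell$ we have $y\simeq H^2P^3/\ell^3$ and $\Theta\simeq\frac23P^2$. Hence $P\propto e^{\sqrt{2/3}\,\chi}$, and $V\simeq3H^2(1-4\ell/P)$ is a Starobinsky-type plateau of infinite length. Its height is arbitrarily large compared with the gravitino mass.

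The curvature stays bounded uniformly in $\ell$. On $[1,4]$, $\Theta$ converges smoothly as $\ell\to\infty$ to that of the disc $\mathcal K=-4\ln(1-X\bar X)$ of Ref.~\cite{Ald}. For $P\ge4$ put $v=V/y$ and $\nu=d\ln V/d\ln P$. Then
\begin{equation}
\Theta=\frac{2P^2}{3+v},\qquad \frac{dv}{d\ln P}=v(\nu-3-v).
\end{equation}
Both $\nu$ and $d\nu/d\ln P$ are uniformly bounded. So are $v$ and its first two logarithmic derivatives, and therefore $\Theta''$.

Turning on the gauge coupling at fixed $V(P)$ subtracts $\frac12q^2(P^3-P^2)$ from $y$. Since $y$ exceeds a constant times $H^2\ell^{-4}(P^3-P^2)$, this is a uniformly small change when $q\ll m_{3/2}$. The example only serves to show that the direction of the roll matters. We have not studied its reheating or the stability of its K\"ahler potential under corrections.

\section{Conclusions}\label{sec:concl}

We have bounded inflation from supersymmetry breaking without choosing a K\"ahler potential. The central result is eq.~\eqref{main}, the optimal relation between the height and length of the plateau and the vacuum gravitino mass. For a concave hilltop at the R-symmetric point, under the hypotheses of Sections~3.3 and~\ref{sec:floor} and for $m_{3/2}<10^{13}$ GeV, the window $10^{-9}\lesssim r\lesssim10^{-4}$ is replaced by
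\begin{equation}
\frac{3.2\times10^{-5}}{M_4}\lesssim r\lesssim\frac{50}{N}\;\frac{m_{3/2}}{3.8\times10^{15}\GeV}.
\end{equation}
The two ends have a different status.
\begin{itemize}
\item The upper end holds for every K\"ahler potential and gauge coupling. Finding both tensor modes and a light gravitino would exclude all outward descents that obey the Lyth assumption.
\item The lower end measures fine-tuning. If the curvature is at least $-1$ and $M_4=1$, eqs.~\eqref{curv} and \eqref{Hmin} give $m_{3/2}\gtrsim2.4\times10^{12}$ GeV.
\end{itemize}
The bounds on the gravitino mass assume one chiral multiplet, a constant gauge kinetic function and the standard two-derivative action. They do not cover a waterfall field~\cite{hybrid} or the additional Fayet--Iliopoulos term of Ref.~\cite{newFI}. Within the minimal theory, an inward roll evades them.

\appendix
\section{Proof of the comparison inequality}\label{app}

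We prove eq.~\eqref{comp}. Use $y$ as the coordinate on the descent, and define the continuous function
\begin{equation}
E(y)=V_D-\bar D-\max\{V-3h^2,\,0\}.
\end{equation}
By eqs.~\eqref{V} and \eqref{ref},
\begin{equation}\label{FE}
\F-\bar\F=(V-3h^2)-(V_D-\bar D)\le-E,
\end{equation}
with equality where $V\ge3h^2$. It is therefore enough to show that $E\le0$. This holds in the vacuum, by the final condition in eq.~\eqref{ref}.

On any interval where $E>0$ we have $V_D>\bar D\ge0$, and eq.~\eqref{FE} gives $0<\F<\bar\F$. Hence
\begin{equation}
\frac{d}{dy}(V_D-\bar D)=\frac{2V_D}{\F}-\frac{2\bar D}{\bar\F}>0 .
\end{equation}
The term $\max\{V-3h^2,0\}$ is non-increasing on a descent, so $E$ increases on such an interval. If $E$ were positive at one point, it would thus stay positive up to the vacuum, a contradiction. Hence $E\le0$ on the whole descent, and eq.~\eqref{comp} follows.

\end{document}
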